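\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qed}{\hfill $\square$\par\medskip}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\def\Proof{\noindent{\bf Proof.}\quad}

\begin{document}
\title{Minimax estimation of pure Gaussian quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of measuring $N$ copies of an unknown pure Gaussian state of
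$m$ bosonic modes and preparing $M$ copies from the outcome. The largest
worst-case fidelity is the classical benchmark for the teleportation and storage
of these states.

First, we determine this fidelity exactly for all $m$, $N$ and $M$, both for
centered states and for states with an unknown displacement. No energy bound is
assumed. For a single mode the two values are $N/(N+M)$ and
$N(N-1)/\{(N+M)(N+M-1)\}$. An optimal measurement is obtained from the right Haar
prior of a triangular group. It is strictly better than the symplectically
covariant analogue of Hayashi's measurement.

Next, we turn to priors that shrink toward the vacuum. We show that the
probabilistic benchmark of Chiribella and Adesso for squeezed vacuum states is
attained without postselection, for every width of the prior. In any number of
modes, we also construct a strategy whose fidelity exceeds the minimax value at
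every state, whenever that value is positive.

Finally, we deduce the sharp constant in the number of copies needed for
tomography of pure Gaussian states with many modes.
\end{abstract}

\section{Introduction}
Let $N$ copies of an unknown pure Gaussian state in $\HH=L^2(\mathbb{R}^m)$ be
given. Let $\PP$ be the cone of real positive definite $m\times m$ matrices, and
let $\DD$ be the set of matrices $Z=Y+iX$ with $Y\in\PP$ and $X$ real symmetric.
The centered pure Gaussian states, or squeezed vacuum states, are
$$
\psi_Z(x)=\pi^{-m/4}(\det Y)^{1/4}\exp(-x^\top Zx/2),\qquad Z\in\DD.
$$
Up to a phase, every pure Gaussian state has the form $\psi_{Z,a}=D(a)\psi_Z$,
where $a=(q,p)\in\mathbb{R}^{2m}$ and
$(D(a)\phi)(x)=e^{ip^\top(x-q/2)}\phi(x-q)$. Inner products are linear in the
second argument.

A {\it strategy} consists of a positive operator valued measure (POVM) $E$ on
$\HH^{\otimes N}$ and a measurable family of states $\rho_\omega$ on
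$\HH^{\otimes M}$, where $M\geq1$. The measurement and the prepared states may be
entangled and non-Gaussian. We evaluate a strategy by its fidelity
\begin{equation}
F(\psi):=\int \ip{\psi^{\otimes M}}{\rho_\omega\psi^{\otimes M}}\,
\ip{\psi^{\otimes N}}{E(\diff\omega)\psi^{\otimes N}} .
\label{eq:fid}
\end{equation}
The minimax values for the two families are
$$
F_{\rm c}(m,N,M):=\sup\inf_{Z}F(\psi_Z),\qquad
F_{\rm g}(m,N,M):=\sup\inf_{Z,a}F(\psi_{Z,a}),
$$
where the suprema are over all strategies. For $M=1$ this is the problem of
optimal state estimation. A teleporter or memory whose worst-case fidelity exceeds
the minimax value cannot be imitated by sending classical information.

For arbitrary pure states in finite dimension, the corresponding problem was
solved by \cite{massar1995} and \cite{hayashi1998}. The covariant POVM with
elements proportional to $\proj{\psi^{\otimes N}}$ is optimal. For coherent
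states, where only $a$ is unknown, the benchmark was established by
\cite{hammerer2005}.

When the squeezing is unknown, exact results have concerned a single mode.
\cite{adesso2008} treated an unknown degree of squeezing along a known direction,
with the prepared states restricted to squeezed states. \cite{owari2008} treated a
known degree with unknown direction and displacement, and their result implies
$F_{\rm g}(1,1,1)=0$. \cite{chiribella2014} and \cite{yang2014} let all the
parameters be unknown and found the best average fidelity for a family of priors.
Their strategies are probabilistic, that is, they may discard outcomes.
\cite{chiribella2014} asked whether a deterministic square-root measurement
reaches their value for squeezed vacuum states. They found that it comes close,
and that it reaches the value in the limit of a concentrated prior.

For several modes, \cite{chenfanizza2026} and \cite{chengong2026} used the
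symplectically covariant analogue of Hayashi's POVM to show that
$O(m^2/\epsilon^2)$ copies suffice for trace distance $\epsilon$, regardless of
the energy. This order is optimal; see also \cite{rubin2026}. Cloning, where the
input need not be measured, is studied for the same families by
\cite{herasymenko2026}. As far as we know, the values of $F_{\rm c}$ and
$F_{\rm g}$ and the form of an optimal measurement have remained open.

In this paper we determine them. Put $f_m(N,M):=0$ for $N<m$, and
\begin{equation}
f_m(N,M):=\prod_{j=1}^m\prod_{k=0}^{j-1}
\frac{N-m+j+2k}{N+M-m+j+2k}\qquad\mbox{for } N\geq m .
\label{eq:f}
\end{equation}
Theorems \ref{thm:centered} and \ref{thm:general} state that
$$
F_{\rm c}(m,N,M)=f_m(N,M),\qquad
F_{\rm g}(m,N,M)=\Big(\frac{N}{N+M}\Big)^m f_m(N-1,M).
$$
The analogue of Hayashi's POVM does not attain $F_{\rm c}$. The symplectic group
is not amenable, and we obtain a better measurement by keeping only a triangular
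subgroup of the symmetries. This idea goes back to the estimation of a Normal
covariance matrix by \cite{james1961}. Theorem \ref{thm:bayes} shows that the
squeezed vacuum benchmark of \cite{chiribella2014} is attained deterministically.
Theorem \ref{thm:dominate} shows that shrinkage improves our minimax strategies at
every state.

\section{Minimax measurements for centered states}
\label{sec:centered}
In this section we construct measurements from priors, and prove that one of them
is minimax.

Let $D_j(Z)$ be the $j$th leading principal minor of $Z$, with $D_0=1$. These
minors do not vanish on the convex set $\DD$. For $s\in\mathbb{R}^m$ define
$$
\Delta_s(Z):=\prod_{j=1}^m\Big(\frac{D_j(Z)}{D_{j-1}(Z)}\Big)^{s_j},\qquad
y_s(Z):=\Delta_s(\re Z),
$$
using the holomorphic branch that is positive on $\PP$. A scalar $s$ is identified
with $(s,\dots,s)$. If $t$ is lower triangular with positive diagonal, then
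\begin{equation}
\Delta_s(tZt^\top)=\Delta_s(Z)\prod_j t_{jj}^{2s_j}.
\label{eq:char}
\end{equation}
Define
$$
k_s(Z,W):=y_{s/2}(Z)\,y_{s/2}(W)\,\Delta_{-s}\Big(\frac{\bar Z+W}{2}\Big).
$$
Then $k_sk_{s'}=k_{s+s'}$. We say that a family of vectors $(v_Z)_{Z\in\DD}$ has
{\it weight} $s$ if $\ip{v_Z}{v_W}=k_s(Z,W)$. Weights add under tensor products,
and two families of the same weight correspond under an isometry of their closed
spans. A Gaussian integral shows that $\psi_Z^{\otimes N}$ has weight $N/2$.

Let
$$
\delta:=(1,2,\dots,m),\qquad \iota:=(1,0,\dots,0).
$$
Call $s$ {\it regular} if $s_j>(m-j)/2$ for every $j$. Thus $N/2$ is regular
exactly when $N\geq m$. For regular $s$ and regular $r-\delta$, put
$$
\gamma(s):=\pi^{m(m-1)/4}\prod_{j=1}^m\Gamma\Big(s_j-\frac{m-j}{2}\Big),\qquad
d(r):=\frac{\gamma(r)}{\gamma(r-\delta)}.
$$
We have
\begin{equation}
\frac{d(s+\delta)}{d(s+\delta+M/2)}
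=\prod_{j=1}^m\prod_{k=0}^{j-1}\frac{2s_j-m+j+2k}{2s_j+M-m+j+2k},
\label{eq:ratio}
\end{equation}
which equals $f_m(N,M)$ for $s=N/2$.

Write $\xi\in\PP$ as $\xi=u^\top u$, with $u$ lower triangular with positive
diagonal, and put $\xi^{[s]}:=\prod_j u_{jj}^{2s_j}$. Let
$\diff^*\xi:=(\det\xi)^{-(m+1)/2}\diff\xi$ and $\LL:=L^2(\PP,\diff^*\xi)$.
By Lemma \ref{lem:gamma} (i) in the appendix, for regular $s$ the vectors
$$
e^s_Z(\xi):=\gamma(s)^{-1/2}\,y_{s/2}(Z)\,\xi^{[s/2]}\,e^{-\tr(Z\xi)/2}
$$
form a family of weight $s$ in $\LL$. Finally, let
$$
\mu(\diff Z):=c_m^{-1}(\det Y)^{-m-1}\diff X\,\diff Y,
$$
where $c_m$ is the constant in the Plancherel formula
$\int|\int e^{-i\tr(X\xi)/2}g(\xi)\diff\xi|^2\diff X=c_m\int|g|^2\diff\xi$.
For a positive measure $\lambda$ on $\DD$, define
$$
B_r\lambda(Z):=d(r)\int|k_r(Z,W)|^2\lambda(\diff W).
$$

We begin with three lemmas. The first is a known fact about weighted Bergman spaces
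on tube domains; see \cite{gindikin1964} and \cite{faraut1994}. We include the
proof because the constants matter.

\begin{lemma}
\label{lem:planch}
If $s$ and $s+\alpha-\delta$ are regular, then for every $\phi\in\LL$,
\begin{equation}
\int|\ip{\phi}{e^s_Z}|^2y_\alpha(Z)\,\mu(\diff Z)
=\frac{\gamma(s+\alpha-\delta)}{\gamma(s)}\int|\phi(\xi)|^2\xi^{[-\alpha]}\diff^*\xi .
\label{eq:planch}
\end{equation}
Consequently, the following hold when $r-\delta$ is regular.

(i) For any family $(v_Z)$ of weight $r$, the operator
$d(r)\int\proj{v_Z}\,\mu(\diff Z)$ is the projection onto its closed span. The
closed span of $(e^r_Z)$ is $\LL$.

(ii) $B_r\mu=1$ and $B_r(y_\delta\mu)=y_\delta$.
\end{lemma}

The second lemma turns a mixture representation of a prior density into a
measurement.

\begin{lemma}
\label{lem:povm}
Let $r=N/2+\alpha$ with $r-\delta$ regular, and let $h=y_\alpha|\kappa|^2$, where
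$\kappa$ is holomorphic without zeros on $\DD$. Suppose that $h=B_r\lambda$. Then
there is a POVM $E$ on $\HH^{\otimes N}$ with outcomes in $\DD$ such that
$$
\ip{\psi_Z^{\otimes N}}{E(\diff W)\psi_Z^{\otimes N}}
=\frac{d(r)|k_r(Z,W)|^2}{h(Z)}\,\lambda(\diff W).
$$
If $\psi_W^{\otimes M}$ is prepared on outcome $W$, the fidelity is
\begin{equation}
F(\psi_Z)=\frac{d(r)}{d(r+M/2)}\,\frac{B_{r+M/2}\lambda(Z)}{h(Z)} .
\label{eq:fidformula}
\end{equation}
\end{lemma}

The third lemma is used for the upper bound. Its proof absorbs the prior into the
weight, as \cite{chiribella2014} and \cite{yang2014} do for proper priors.
Throughout, $(\chi_k)$ is an orthonormal basis of $\HH^{\otimes M}$.

\begin{lemma}
\label{lem:key}
Let $s$ be regular and $r=s+\delta$. For every $\Phi\in\LL\otimes\HH^{\otimes M}$,
$$
\int|\ip{e_Z^s\otimes\psi_Z^{\otimes M}}{\Phi}|^2y_\delta\,\diff\mu
\leq\frac{d(r)}{d(r+M/2)}\sum_k\int|\ip{e_Z^s\otimes\chi_k}{\Phi}|^2y_\delta\,\diff\mu .
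$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem:planch}.}\quad
For fixed $Y$, the function $X\mapsto\ip{\phi}{e_Z^s}$ is the Fourier transform of
an integrable function. Hence, with both sides possibly infinite,
$$
\frac1{c_m}\int|\ip{\phi}{e_Z^s}|^2\diff X
=\frac{\Delta_s(Y)}{\gamma(s)}
\int|\phi|^2\xi^{[s]}e^{-\tr(Y\xi)}(\det\xi)^{-(m+1)/2}\diff^*\xi .
$$
Integrate against $\Delta_\alpha(Y)(\det Y)^{-m-1}\diff Y$ and apply
Lemma \ref{lem:gamma} (ii). This gives (\ref{eq:planch}).

With $(s,\alpha)=(r,0)$ we get $d(r)\int\proj{e_Z^r}\,\diff\mu=I$. This proves (i)
and $B_r\mu=1$. With $(s,\alpha)=(r,\delta)$ and $\phi=e_Z^r$,
Lemma \ref{lem:gamma} (i) gives
$$
B_r(y_\delta\mu)(Z)=d(r)\int|e_Z^r|^2\xi^{[-\delta]}\diff^*\xi
=d(r)\frac{\gamma(r-\delta)}{\gamma(r)}\,y_\delta(Z)=y_\delta(Z).
$$
\qed

\noindent{\bf Proof of Lemma \ref{lem:povm}.}\quad
By assumption,
$$
g_Z(W):=\frac{d(r)^{1/2}\,k_r(W,Z)}{y_{\alpha/2}(Z)\,\kappa(Z)}
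$$
is a unit vector in $L^2(\lambda)$. Put $\tilde g_Z:=g_Z/y_{N/4}(Z)$. For each $W$
the value $\tilde g_Z(W)$ is holomorphic in $Z$, and $\|\tilde g_Z\|$ is locally
bounded. So $Z\mapsto\tilde g_Z$ is holomorphic with values in $L^2(\lambda)$.

The functions $\ip{\tilde g_Z}{\tilde g_{Z'}}$ and $\Delta_{-N/2}((\bar Z+Z')/2)$
are antiholomorphic in $Z$ and holomorphic in $Z'$. They agree when $Z=Z'$, and
therefore everywhere. Thus $(g_Z)$ has weight $N/2$, and
$\psi_Z^{\otimes N}\mapsto g_Z$ extends to an isometry $J$ on the closed span.
Define $E(A):=J^*1_AJ$ on this span, and assign a fixed outcome to its orthogonal
complement. Formula (\ref{eq:fidformula}) follows from
$|\ip{\psi_Z}{\psi_W}|^{2M}=|k_{M/2}(Z,W)|^2$. \qed

\noindent{\bf Proof of Lemma \ref{lem:key}.}\quad
Let $\Phi':=\xi^{[-\delta/2]}\Phi$. By (\ref{eq:planch}) with $\alpha=\delta$, the
sum on the right equals $\|\Phi'\|^2$, which we may assume finite. From the
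definitions,
$$
y_{\delta/2}(Z)\,e_Z^s=d(r)^{1/2}\,\xi^{[-\delta/2]}\,e_Z^r .
$$
Hence the left side equals
$d(r)\int|\ip{e_Z^r\otimes\psi_Z^{\otimes M}}{\Phi'}|^2\diff\mu$. The family
$e_Z^r\otimes\psi_Z^{\otimes M}$ has weight $r+M/2$. By Lemma \ref{lem:planch} (i),
the last integral is at most $\|\Phi'\|^2/d(r+M/2)$. \qed

The prior $y_\delta\mu$ is improper, so a further argument is needed to bound the
worst case. To a strategy we attach the operator
$C:=\int E(\diff\omega)\otimes\rho_\omega$. It satisfies $0\leq C\leq I$ and
$$
F(\psi)=\ip{\psi^{\otimes(N+M)}}{C\psi^{\otimes(N+M)}}.
$$
It also satisfies $\tr_2C\leq I$, by which we mean
$\sum_k\ip{v\otimes\chi_k}{C(v\otimes\chi_k)}\leq\|v\|^2$ for every $v$.

Let $G$ be the group of maps $gZ=tZt^\top+iX$, where $t$ is lower triangular with
positive diagonal and $X$ is real symmetric. It is solvable and acts simply
transitively on $\DD$. We identify $g$ with $gI$, where $I$ is the identity matrix.
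The formulas
$$
(U_g\phi)(\xi)=e^{-i\tr(X\xi)/2}\phi(t^\top\xi t),\qquad
(V_g\phi)(x)=(\det t)^{1/2}e^{-ix^\top Xx/2}\phi(t^\top x)
$$
define unitary representations on $\LL$ and $\HH$. They satisfy
$V_g\psi_Z=\psi_{gZ}$, and $U_ge_Z^s=e_{gZ}^s$ for every regular $s$. The next
proof begins with the Hunt--Stein reduction to invariant procedures; see
\cite{kiefer1957} and, for quantum problems, \cite{holevo1982}.

\begin{proposition}
\label{prop:upper}
Let $N\geq0$, and let $C$ be a bounded positive operator on
$\HH^{\otimes N}\otimes\HH^{\otimes M}$ with $\tr_2C\leq I$. Then
$$
\inf_Z\ip{\psi_Z^{\otimes(N+M)}}{C\psi_Z^{\otimes(N+M)}}\leq f_m(N,M).
$$
\end{proposition}

\Proof
We first replace $\psi_Z^{\otimes N}$ by an arbitrary family $(v_Z)$ of regular
weight $s$ in an arbitrary Hilbert space. With $r=s+\delta$, we claim that
\begin{equation}
c:=\inf_Z\ip{v_Z\otimes\psi_Z^{\otimes M}}{C(v_Z\otimes\psi_Z^{\otimes M})}
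\leq\frac{d(r)}{d(r+M/2)}.
\label{eq:claim}
\end{equation}
Compressing $C$ by the isometry $e_Z^s\mapsto v_Z$, we may assume $v_Z=e_Z^s$.

Let $R_g:=U_g\otimes V_g^{\otimes M}$. Consider the positive operators $C'$ with
$\|C'\|\leq\|C\|$ and $\tr_2C'\leq I$ for which the infimum in (\ref{eq:claim}) is
at least $c$. They form a nonempty convex set that is compact in the weak operator
topology and invariant under conjugation by each $R_g$. The Markov--Kakutani
theorem, applied along the derived series of $G$, gives a fixed point. We may
therefore assume that $C$, and hence $C^{1/2}$, commutes with every $R_g$.

Let $\zeta:=d(r)^{1/2}e_I^r$ and $\Phi_l:=C^{1/2}(\zeta\otimes\chi_l)$. By
Lemma \ref{lem:planch} (i), $\int\proj{U_g\zeta}\,\mu(\diff g)=I$. For each $g$,
the vectors $V_g^{\otimes M}\chi_l$ form an orthonormal basis. Thus, for every
$\Theta\in\LL\otimes\HH^{\otimes M}$,
\begin{align}
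\ip{\Theta}{C\Theta}
&=\sum_l\int|\ip{C^{1/2}\Theta}{R_g(\zeta\otimes\chi_l)}|^2\mu(\diff g)\nonumber\\
&=\sum_l\int|\ip{R_{g^{-1}}\Theta}{\Phi_l}|^2\mu(\diff g)
=\sum_l\int|\ip{R_g\Theta}{\Phi_l}|^2y_\delta(g)\,\mu(\diff g).
\label{eq:transport}
\end{align}
The last step is Lemma \ref{lem:gamma} (iii). We use (\ref{eq:transport}) with
$\Theta=e_I^s\otimes\psi_I^{\otimes M}$, then Lemma \ref{lem:key} for each
$\Phi_l$, and then (\ref{eq:transport}) with $\Theta=e_I^s\otimes\chi_k$:
\begin{align*}
c&\leq\sum_l\int|\ip{e_Z^s\otimes\psi_Z^{\otimes M}}{\Phi_l}|^2y_\delta\,\diff\mu\\
&\leq\frac{d(r)}{d(r+M/2)}\sum_{k,l}\int|\ip{R_g(e_I^s\otimes\chi_k)}{\Phi_l}|^2
y_\delta\,\diff\mu\\
&=\frac{d(r)}{d(r+M/2)}\sum_k\ip{e_I^s\otimes\chi_k}{C(e_I^s\otimes\chi_k)} .
\end{align*}
In the second line we used that the sum over $k$ does not depend on the basis.
Since $\tr_2C\leq I$, this proves (\ref{eq:claim}).

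If $N\geq m$, take $s=N/2$. If $N<m$, we may assume $N=m-1$, because additional
input copies can be ignored. For $\epsilon>0$, the one-mode vectors
$e^\epsilon_{Z_{11}}$ form a family of weight $\epsilon\iota$. So
$v_Z=e^\epsilon_{Z_{11}}\otimes\psi_Z^{\otimes N}$ has the regular weight
$s=(m-1)/2+\epsilon\iota$. Apply (\ref{eq:claim}) to $I\otimes C$. The factor with
$j=1$ in (\ref{eq:ratio}) is $2\epsilon/(2\epsilon+M)$, and the other factors lie
in $(0,1)$. Letting $\epsilon\to0$ completes the proof. \qed

\begin{theorem}
\label{thm:centered}
For all $m,N,M\geq1$, we have $F_{\rm c}(m,N,M)=f_m(N,M)$. If $N\geq m$, there is a
POVM whose outcome in the state $\psi_Z^{\otimes N}$ has the distribution
\begin{equation}
P_Z^N(\diff W):=d(r)\,|k_r(Z,W)|^2\,\frac{y_\delta(W)}{y_\delta(Z)}\,\mu(\diff W),
\qquad r=\frac N2+\delta .
\label{eq:law}
\end{equation}
Followed by the preparation of $\psi_W^{\otimes M}$, it has fidelity $f_m(N,M)$ for
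every $Z$ and every $M$.
\end{theorem}

\Proof
The upper bound is Proposition \ref{prop:upper}. For $N\geq m$,
Lemma \ref{lem:planch} (ii) allows us to apply Lemma \ref{lem:povm} with
$\alpha=\delta$, $\kappa=1$ and $\lambda=y_\delta\mu$. It also shows that the last
factor of (\ref{eq:fidformula}) equals one. \qed

The measure $y_\delta\mu$ is a right Haar measure of $G$. The multiplier
$\xi^{[-\delta]}$ in (\ref{eq:planch}) is an instance of the operator of
\cite{duflo1976} for non-unimodular groups. That operator was used in quantum
estimation by \cite{chiribella2006}, for the affine group of the line and the
likelihood criterion.

\begin{example}
\label{ex:hayashi}
\rm
The analogue of Hayashi's POVM is $d(N/2)\proj{\psi_W^{\otimes N}}\,\mu(\diff W)$.
It is the case $\alpha=0$, $\kappa=1$, $\lambda=\mu$ of Lemma \ref{lem:povm}, and
it is defined when $N/2-\delta$ is regular, that is, when $N>2m$. Its fidelity is
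$$
\frac{d(N/2)}{d((N+M)/2)}=\prod_{j=1}^m\prod_{k=0}^{j-1}
\frac{N-m-j+2k}{N+M-m-j+2k}.
$$
Each factor is strictly smaller than the corresponding factor of (\ref{eq:f}). So
this measurement is worse than (\ref{eq:law}) at every state, for every $M$.
\end{example}

\section{Minimax measurements for displaced states}
\label{sec:general}
We now let the displacement be unknown too. It costs one copy, together with a
factor $N/(N+M)$ for each mode. Averaging over displacements is a standard step,
used for example by \cite{owari2008}.

\begin{theorem}
\label{thm:general}
For all $m,N,M\geq1$,
$$
F_{\rm g}(m,N,M)=\Big(\frac{N}{N+M}\Big)^mf_m(N-1,M).
$$
In particular, $F_{\rm g}>0$ if and only if $N\geq m+1$. The value is attained by a
measurement that does not depend on $M$, followed by the preparation of $M$ copies
of a pure Gaussian state.
\end{theorem}

\Proof
Put $c:=\{N/(N+M)\}^{1/2}$. Apply to the position variables of the $N$ input copies
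an orthogonal $N\times N$ matrix whose last row is $N^{-1/2}(1,\dots,1)$. The
resulting unitary maps $\psi_{Z,a}^{\otimes N}$ to
$\psi_Z^{\otimes(N-1)}\otimes\psi_{Z,\sqrt Na}$.

We first prove attainment, and may assume $N-1\geq m$. Measure the first $N-1$
factors as in Theorem \ref{thm:centered}, obtaining $W$. Measure the last factor
with the POVM $(2\pi)^{-m}\proj{\psi_{W,b}}\,\diff b$, and prepare
$\psi_{W,b/\sqrt N}^{\otimes M}$. The overlap of two Gaussian states has the form
$$
|\ip{\psi_{Z,a}}{\psi_{W,b}}|^2=|k_{1/2}(Z,W)|^2e^{-Q(b-a)},
$$
where $Q$ is a positive definite quadratic form on $\mathbb{R}^{2m}$ depending on
$Z$ and $W$. Given $W$, the vector $\eta=b-\sqrt Na$ therefore has density
proportional to $e^{-Q(\eta)}$. The output has fidelity
$|k_{M/2}(Z,W)|^2e^{-(M/N)Q(\eta)}$, whose mean over $\eta$ is
$c^{2m}|k_{M/2}(Z,W)|^2$. The mean over $W$ is then $c^{2m}f_m(N-1,M)$.

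For the upper bound, let $C$ be the operator of a strategy whose fidelity is at
least $F_0$ at every $\psi_{Z,a}$. The conjugations by $D(a)^{\otimes(N+M)}$
commute with each other. By the Markov--Kakutani theorem, as in
Proposition \ref{prop:upper}, we may assume that they fix $C$, while keeping
$0\leq C\leq I$, $\tr_2C\leq I$ and the bound $F_0$.

Let $x_0\in\mathbb{R}^m$ be the variable of the last input factor, and let
$x=(x_1,\dots,x_M)$ be the output variables. Apply a second orthogonal matrix, of
order $M+1$, to pass from $(x_0,x)$ to $(w,z)\in\mathbb{R}^{mM}\times\mathbb{R}^m$
with
$$
z=cx_0+(N+M)^{-1/2}(x_1+\dots+x_M).
$$
Now $D(a)^{\otimes(N+M)}$ acts only on $z$, as $D(\sqrt{N+M}\,a)$. The displacement
operators act irreducibly on $\HH$. Hence $C=C_0\otimes I_z$, where $C_0$ is a
bounded positive operator on $\HH^{\otimes(N-1)}\otimes L^2(\diff w)$, and
$$
F_0\leq\ip{\psi_Z^{\otimes(N-1+M)}}{C_0\psi_Z^{\otimes(N-1+M)}}\qquad\mbox{for all }Z.
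$$
By Proposition \ref{prop:upper}, applied to $c^{-2m}C_0$, it remains to prove
$\tr_2C_0\leq c^{2m}I$.

Fix a unit vector $\phi\in L^2(\diff x_0)$. For $\theta\in L^2(\diff w)$,
Parseval's identity gives
\begin{align}
\sum_k\ip{\phi\otimes\chi_k}{(\proj{\theta}\otimes I_z)(\phi\otimes\chi_k)}
&=c^{-2m}\iint|\phi(x_0)|^2|\theta(w)|^2\diff z\,\diff x\nonumber\\
&=c^{-2m}\|\theta\|^2 .
\label{eq:hs}
\end{align}
Indeed, the left side is the squared Hilbert--Schmidt norm of the map
$g\mapsto\int\bar\phi(x_0)\theta(w)g(z)\,\diff x_0$ from $L^2(\diff z)$ to
$L^2(\diff x)$, whose kernel is $c^{-m}\bar\phi(x_0)\theta(w)$. The second equality
uses $\diff z\,\diff x=c^m\diff x_0\,\diff x=\diff x_0\,\diff w$, which holds because
complementary minors of an orthogonal matrix have the same absolute value.

For a unit vector $v\in\HH^{\otimes(N-1)}$, let $T$ be the positive operator on
$L^2(\diff w)$ with $\ip{\theta}{T\theta}=\ip{v\otimes\theta}{C_0(v\otimes\theta)}$.
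Write $T$ as a sum of positive operators of rank one and apply (\ref{eq:hs}). We get
$$
c^{-2m}\tr T=\sum_k\ip{v\otimes\phi\otimes\chi_k}{C(v\otimes\phi\otimes\chi_k)}\leq1,
$$
which is the required inequality. \qed

\section{Priors shrinking toward the vacuum}
\label{sec:shrink}
In this section we apply Lemma \ref{lem:povm} with a non-constant $\kappa$. We
start with $m=1$ and use the disc coordinates $z=(1-Z)/(1+Z)$ and $w=(1-W)/(1+W)$.
Then
$$
|k_s(Z,W)|^2=\frac{(1-|z|^2)^s(1-|w|^2)^s}{|1-\bar zw|^{2s}},\qquad
\mu(\diff W)=\frac{\diff^2w}{\pi(1-|w|^2)^2}.
$$
For $b\geq1$, consider the prior density
$$
h_b(Z):=(1-|z|^2)^b=y_b(Z)\,\Big|\frac{2}{1+Z}\Big|^{2b}.
$$
If $b=1+\beta/2$ with $\beta>0$, then $(b-1)h_b\mu$ is the prior of
\cite{chiribella2014}. Under it the phase of $z$ is uniform, and the degree of
squeezing $\sigma=\operatorname{artanh}|z|$ has density
$\beta\sinh\sigma/(\cosh\sigma)^{\beta+1}$.

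\begin{lemma}
\label{lem:mix}
Let $m=1$, $\nu>0$ and $b\geq1$.

(i) There is a positive measure $\lambda_{\nu,b}$ with
$B_{\nu+b}\lambda_{\nu,b}=h_b$.

(ii) For $b=1$, its density with respect to $\mu$ is
$$
n_\nu(W)=(1-|w|^2)\int_0^1\frac{\nu v^{\nu-1}}{|w|^2+v(1-|w|^2)}\,\diff v .
$$
This is strictly decreasing in $\nu$ whenever $w\neq0$.
\end{lemma}

\Proof
Put $r=\nu+b$, and write $(x)_n=\Gamma(x+n)/\Gamma(x)$. Let $\lambda'$ be the
rotation invariant probability measure on the disc under which $|w|^2$ is the
product of independent ${\rm Beta}(\nu,b)$ and ${\rm Beta}(1,r-1)$ variables. Then
$\int|w|^{2n}\diff\lambda'=(\nu)_n\,n!/(r)_n^2$, so
$$
\int\frac{\lambda'(\diff w)}{|1-\bar zw|^{2r}}
=\sum_{n\geq0}\frac{(r)_n^2}{n!^2}\,\frac{(\nu)_n\,n!}{(r)_n^2}\,|z|^{2n}
=(1-|z|^2)^{-\nu}.
$$
Since $d(r)=r-1$, the measure $\lambda_{\nu,b}:=(r-1)^{-1}(1-|w|^2)^{-r}\lambda'$
satisfies (i).

For $b=1$, the variable $\tau=|w|^2$ has density
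$p(\tau)=\nu^2\tau^{\nu-1}\int_\tau^1u^{-\nu}(1-u)^{\nu-1}\diff u$ under $\lambda'$,
and $n_\nu=\nu^{-1}(1-\tau)^{1-\nu}p(\tau)$. Substitute
$v=\tau(1-u)/\{u(1-\tau)\}$. Then $u=\tau/\{\tau+v(1-\tau)\}$ and
$\diff u/(1-u)=-u\,\diff v/v$, which gives the formula in (ii). The integral there
is the mean of a strictly decreasing function of $U^{1/\nu}$, where $U$ is uniform
on $(0,1)$. So it strictly decreases with $\nu$. \qed

A {\it probabilistic} strategy is one in which the total mass $E(\Omega)$ is only
required to be at most $I$. Its score under the prior $h_b$ is
$$
\int F(\psi_Z)h_b\,\diff\mu\Big/
\int\ip{\psi_Z^{\otimes N}}{E(\Omega)\psi_Z^{\otimes N}}h_b\,\diff\mu .
$$
For a deterministic strategy this is the average fidelity. Part (i) of the next
theorem is due to \cite{chiribella2014} and \cite{yang2014}. Part (ii) says that
discarding outcomes gives no advantage.

\begin{theorem}
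\label{thm:bayes}
Let $m=1$, $N,M\geq1$, $\beta>0$ and $b=1+\beta/2$.

(i) Every probabilistic strategy has score at most $(N+\beta)/(N+M+\beta)$.

(ii) A deterministic strategy attains this value.
\end{theorem}

\Proof
Let $r=N/2+b$, so that $d(r)/d(r+M/2)=(N+\beta)/(N+M+\beta)$.

We recall the argument for (i). Note that $h_b(Z)=|\ip{e_Z^b}{e_1^b}|^2$. Let
$v\in\HH^{\otimes N}$, and let $v'$ be the projection of $v\otimes e_1^b$ onto the
closed span of the family $\psi_Z^{\otimes N}\otimes e_Z^b$, which has weight $r$.
For a unit vector $\chi\in\HH^{\otimes M}$, Lemma \ref{lem:planch} (i) gives
\begin{align*}
\int|\ip{\psi_Z^{\otimes N}}{v}|^2h_b\,\diff\mu&=\frac{\|v'\|^2}{d(r)},\\
\int|\ip{\psi_Z^{\otimes N}}{v}|^2|\ip{\psi_Z^{\otimes M}}{\chi}|^2h_b\,\diff\mu
&\leq\frac{\|v'\|^2}{d(r+M/2)}.
\end{align*}
Decomposition into operators of rank one proves (i) for countably many outcomes.
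The general case follows by approximating $\rho_\omega$ uniformly in trace norm by
a countably valued family.

For (ii), apply Lemma \ref{lem:povm} with $\alpha=b$, $h=h_b$ and
$\lambda=\lambda_{N/2,b}$. By Fubini's theorem and Lemma \ref{lem:planch} (ii), both
$h_b=B_r\lambda$ and $B_{r+M/2}\lambda$ have $\mu$-integral $\lambda(\DD)$. Hence
the average of (\ref{eq:fidformula}) is $d(r)/d(r+M/2)$. \qed

The limiting prior $h_1=1-|z|^2$ is superharmonic, whereas the minimax prior
$y_1=\re Z$ is harmonic. In Normal prediction, superharmonic priors improve on the
minimax procedure of constant risk, and this is proved by comparing marginal
densities at two sample sizes \citep{komaki2001,george2006}. We use a comparison of
the same kind, for arbitrary $m$.

\begin{theorem}
\label{thm:dominate}
Let $m\geq1$.

(i) If $N\geq m$, some strategy has $F(\psi_Z)>F_{\rm c}(m,N,M)$ for every $Z$.

(ii) If $N\geq m+1$, some strategy has $F(\psi_{Z,a})>F_{\rm g}(m,N,M)$ for every
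$Z$ and $a$.

\noindent
In both cases the measurement does not depend on $M$.
\end{theorem}

\Proof
Let $r=N/2+\delta$ and $\nu=(N-m+1)/2>0$. We first show that under $P_Z^N$ the
entry $W_{11}$ has the one-mode distribution (\ref{eq:law}), with $r$ replaced by
$\nu+1$ and $Z$ by $Z_{11}$.

Both distributions are equivariant under $G$, so we may take $Z=I$. Put
$u=2/(1+W_{11})$ and $\phi_p=\xi^{[p\iota]}e_I^r/(\nu+1)_p$ for integers $p\geq0$.
Lemma \ref{lem:gamma} (i) gives $\ip{\phi_p}{e_W^r}=u^pk_r(I,W)$. By the polarized
form of (\ref{eq:planch}),
$$
\int u^p\bar u^q\,\diff P_I^N=d(r)\int\phi_p\phi_q\,\xi^{[-\delta]}\diff^*\xi
=\frac{(\nu)_{p+q}}{(\nu+1)_p(\nu+1)_q}.
$$
The same calculation for one mode with $r=\nu+1$ gives the same moments. Since $u$
is bounded, the two distributions agree.

Let $\omega_\nu(W):=n_\nu(W_{11})/\re W_{11}$. By the preceding paragraph and
Lemma \ref{lem:mix},
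\begin{equation}
\int\omega_\nu\,\diff P_Z^N=\frac{h_1(Z_{11})}{\re Z_{11}}=|\kappa(Z)|^2,\qquad
\kappa(Z):=\frac{2}{1+Z_{11}} .
\label{eq:marg}
\end{equation}
Thus $\lambda=\omega_\nu y_\delta\mu$ satisfies $B_r\lambda=y_\delta|\kappa|^2$, and
Lemma \ref{lem:povm} supplies a strategy. Identity (\ref{eq:marg}) also holds with
$N+M$ and $\nu+M/2$ in place of $N$ and $\nu$. Hence (\ref{eq:fidformula}) becomes
$$
F(\psi_Z)=f_m(N,M)\,
\frac{\int\omega_\nu\,\diff P_Z^{N+M}}{\int\omega_{\nu+M/2}\,\diff P_Z^{N+M}} .
$$
The ratio exceeds one by Lemma \ref{lem:mix} (ii). This proves (i).

For (ii), use the measurement of (i) on the $N-1$ centered copies in the proof of
Theorem \ref{thm:general}. That construction multiplies the fidelity at each $Z$ by
$\{N/(N+M)\}^m$. \qed

\begin{example}
\rm
Let $m=N=M=1$, so that the minimax value for centered states is $1/2$. At the
vacuum, the outcome of the measurement of Theorem \ref{thm:dominate} (i) has the
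distribution $\lambda'$ of Lemma \ref{lem:mix} with $\nu=1/2$ and $b=1$. The
fidelity there is
$$
\int(1-|w|^2)^{1/2}\diff\lambda'
=1-\sum_{n\geq1}\frac{1}{(2n-1)(2n+1)^2}=\frac14+\frac{\pi^2}{16}\approx0.867 .
$$
\end{example}

\section{Application to state tomography}
In tomography, the outcome of the measurement is a pure state $\hat\psi$, and the
quantity of interest is $S=|\ip{\psi}{\hat\psi}|^2$. Its $M$th moment is the
fidelity (\ref{eq:fid}) of the strategy that prepares $\hat\psi^{\otimes M}$. So the
measurements of Theorems \ref{thm:centered} and \ref{thm:general} maximize the worst
case of all the moments of $S$ at once. Table \ref{tab:values} lists some values of
the first moment.

\begin{table}[htb]
\begin{center}
\begin{tabular}{cc|ccc}
$m$&$N$&Example \ref{ex:hayashi}&$F_{\rm c}(m,N,1)$&$F_{\rm g}(m,N,1)$\\ \hline
1&1&--&$1/2$&$0$\\
1&3&$1/2$&$3/4$&$1/2$\\
2&2&--&$4/15$&$0$\\
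2&5&$1/4$&$7/12$&$5/14$\\
3&3&--&$7/48$&$0$\\
3&7&$1/8$&$11/24$&$1715/6336$
\end{tabular}
\caption{Worst-case mean fidelity. The third column concerns centered states. A
dash means that the analogue of Hayashi's POVM is not defined.}
\label{tab:values}
\end{center}
\end{table}

When it is positive, each minimax value has the form $\prod_{i=1}^n\ell_i/(\ell_i+M)$,
where the numbers $\ell_i>0$ do not depend on $M$ and $|\ell_i-N|\leq2m$. Here
$n=m(m+1)/2$ for centered states and $n=m(m+3)/2$ for general states.

\begin{corollary}
The following hold for either family of states.

(i) If the minimax value is positive, then under the measurement of
Theorem \ref{thm:centered} or \ref{thm:general}, and for every true state, $-\log S$
is distributed as a sum of independent exponential variables with rates
$\ell_1,\dots,\ell_n$.

(ii) Let $m\to\infty$ and $2N/m^2\to c\in(0,\infty)$. Under these measurements,
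$S\to e^{-1/c}$ in probability. For any sequence of measurements and any
$S_0>e^{-1/c}$, we have $\inf_\psi\Pr_\psi(S\geq S_0)\to0$.
\end{corollary}

\Proof
Part (i) follows because a distribution on $[0,1]$ is determined by its moments.
In (ii), $\sum_i1/\ell_i\to1/c$ and $\sum_i1/\ell_i^2\to0$, which gives the
convergence. For any measurement and fixed $M$, Markov's inequality and the minimax
bound give
$$
\inf_\psi\Pr\nolimits_\psi(S\geq S_0)\leq S_0^{-M}\prod_i\frac{\ell_i}{\ell_i+M}
\longrightarrow(S_0e^{1/c})^{-M}.
$$
Now let $M\to\infty$. \qed

Thus, for fixed $S_0\in(0,1)$ and any fixed success probability in $(0,1)$, the
number of copies needed to reach fidelity $S_0$ is
$(1+o(1))\,m^2/\{2\log(1/S_0)\}$.

\section{Conclusions and discussions}
We found the exact worst-case fidelity of measure-and-prepare strategies for pure
Gaussian states, with any numbers of modes, inputs and outputs. A positive fidelity
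can be guaranteed from $m$ copies of a centered state or $m+1$ copies of a general
state, and from no fewer. These are the sample sizes at which the sample covariance
matrix of an $m$-variate Normal distribution becomes nonsingular, with known and
unknown mean respectively.

Two features distinguish the problem from its finite dimensional counterpart.
First, the analogue of Hayashi's measurement is beaten at every state by the
measurement based on the right Haar prior of the triangular group. Second, that
minimax measurement is itself beaten at every state by one based on a shrinkage
prior, although the gain cannot be uniform.

We have not determined whether the strategies of Theorem \ref{thm:dominate} are
admissible. We have shown that postselection is useless only for centered states of
one mode, and its effect on the worst case in the other models is not decided here.
Mixed Gaussian states, and optical implementations of the measurement
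(\ref{eq:law}), also remain to be studied.

\appendix
\section{Integrals over the cone and the triangular group}
We collect the integration formulas used above. They are classical; see
\cite{gindikin1964} and Chapter VII of \cite{faraut1994}.

\begin{lemma}
\label{lem:gamma}
(i) If $s$ is regular and $Z\in\DD$, then
$$
\int_\PP e^{-\tr(Z\xi)}\xi^{[s]}\diff^*\xi=\gamma(s)\Delta_{-s}(Z).
$$
(ii) If $r-\delta$ is regular and $\xi\in\PP$, then
$$
\int_\PP e^{-\tr(Y\xi)}\Delta_r(Y)(\det Y)^{-m-1}\diff Y
=\gamma(r-\delta)\,\xi^{[-r]}(\det\xi)^{(m+1)/2}.
$$
(iii) For measurable $f\geq0$ on $G$,
$\int f(g^{-1})\,\mu(\diff g)=\int f(g)\,y_\delta(g)\,\mu(\diff g)$.
\end{lemma}

\Proof
The measure $\diff^*\xi$ is invariant under congruences. In the triangular
coordinates $\xi=u^\top u$ and $Y=tt^\top$,
$$
\diff^*\xi=2^m\prod_ju_{jj}^{\,j-m-1}\diff u,\qquad
(\det Y)^{-m-1}\diff Y=2^m\prod_jt_{jj}^{-m-1-j}\diff t .
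$$

For $Z=I$, the integral in (i) is a product of one-dimensional Gamma and Gaussian
integrals, equal to $\gamma(s)$. For $Z=tt^\top$, substitute $t^\top\xi t$ for $\xi$
and use $(t^\top\xi t)^{[s]}=\xi^{[s]}\Delta_s(Z)$. Analytic continuation gives the
formula on $\DD$.

For $\xi=I$, the integral in (ii) equals
$\pi^{m(m-1)/4}\prod_j\Gamma(r_j-(m+j)/2)=\gamma(r-\delta)$. For $\xi=u^\top u$,
substitute $uYu^\top$ for $Y$ and use (\ref{eq:char}).

The measure $\mu$ is invariant under $Z\mapsto gZ$, so it is a left Haar measure.
The group law is $(t,X)(t',X')=(tt',X+tX't^\top)$, and the map $t\mapsto tt'$ has
Jacobian $\prod_j(t'_{jj})^{m+1-j}$. Therefore
$y_\delta\mu\propto\prod_jt_{jj}^{\,j-m-1}\diff t\,\diff X$ is a right Haar measure.
The image of $\mu$ under inversion is thus $c\,y_\delta\mu$ for some $c>0$. Since
$y_\delta(g^{-1})=1/y_\delta(g)$, inverting twice gives $c^2=1$. \qed

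\begin{thebibliography}{99}

\bibitem[{Adesso \& Chiribella(2008)}]{adesso2008}
\textsc{Adesso, G.} \& \textsc{Chiribella, G.} (2008).
\newblock Quantum benchmark for teleportation and storage of squeezed states.
\newblock \textit{Physical Review Letters} \textbf{100}, 170503.

\bibitem[{Chen et~al.(2026a)}]{chenfanizza2026}
\textsc{Chen, Senrui}, \textsc{Fanizza, M.}, \textsc{Girardi, F.}, \textsc{Lami, L.},
\textsc{Mele, F.~A.}, \textsc{Walter, M.} \& \textsc{Witteveen, F.} (2026a).
\newblock Optimal tomography of bosonic and fermionic {G}aussian states.
\newblock arXiv:2607.11847.

\bibitem[{Chen et~al.(2026b)}]{chengong2026}
\textsc{Chen, Sitan}, \textsc{Gong, W.}, \textsc{Ye, Q.} \& \textsc{Zhang, Z.} (2026b).
\newblock The log log jam in {G}aussian state tomography.
\newblock arXiv:2607.12983.

\bibitem[{Chiribella \& Adesso(2014)}]{chiribella2014}
\textsc{Chiribella, G.} \& \textsc{Adesso, G.} (2014).
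\newblock Quantum benchmarks for pure single-mode {G}aussian states.
\newblock \textit{Physical Review Letters} \textbf{112}, 010501.

\bibitem[{Chiribella et~al.(2006)}]{chiribella2006}
\textsc{Chiribella, G.}, \textsc{D'Ariano, G.~M.} \& \textsc{Sacchi, M.~F.} (2006).
\newblock Joint estimation of real squeezing and displacement.
\newblock \textit{Journal of Physics A} \textbf{39}, 2127--2142.

\bibitem[{Duflo \& Moore(1976)}]{duflo1976}
\textsc{Duflo, M.} \& \textsc{Moore, C.~C.} (1976).
\newblock On the regular representation of a nonunimodular locally compact group.
\newblock \textit{Journal of Functional Analysis} \textbf{21}, 209--243.

\bibitem[{Faraut \& Kor\'anyi(1994)}]{faraut1994}
\textsc{Faraut, J.} \& \textsc{Kor\'anyi, A.} (1994).
\newblock \textit{Analysis on Symmetric Cones}.
\newblock Oxford: Clarendon Press.

\bibitem[{George et~al.(2006)}]{george2006}
\textsc{George, E.~I.}, \textsc{Liang, F.} \& \textsc{Xu, X.} (2006).
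\newblock Improved minimax predictive densities under {K}ullback--{L}eibler loss.
\newblock \textit{Annals of Statistics} \textbf{34}, 78--91.

\bibitem[{Gindikin(1964)}]{gindikin1964}
\textsc{Gindikin, S.~G.} (1964).
\newblock Analysis in homogeneous domains.
\newblock \textit{Russian Mathematical Surveys} \textbf{19}(4), 1--89.

\bibitem[{Hammerer et~al.(2005)}]{hammerer2005}
\textsc{Hammerer, K.}, \textsc{Wolf, M.~M.}, \textsc{Polzik, E.~S.} \&
\textsc{Cirac, J.~I.} (2005).
\newblock Quantum benchmark for storage and transmission of coherent states.
\newblock \textit{Physical Review Letters} \textbf{94}, 150503.

\bibitem[{Hayashi(1998)}]{hayashi1998}
\textsc{Hayashi, M.} (1998).
\newblock Asymptotic estimation theory for a finite-dimensional pure state model.
\newblock \textit{Journal of Physics A} \textbf{31}, 4633--4655.

\bibitem[{Herasymenko et~al.(2026)}]{herasymenko2026}
\textsc{Herasymenko, Y.}, \textsc{Lin, J.}, \textsc{Verduyn Lunel, P.} \&
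\textsc{Grinko, D.} (2026).
\newblock Approximate cloning of structured pure states.
\newblock arXiv:2610.06723.

\bibitem[{Holevo(1982)}]{holevo1982}
\textsc{Holevo, A.~S.} (1982).
\newblock \textit{Probabilistic and Statistical Aspects of Quantum Theory}.
\newblock Amsterdam: North-Holland.

\bibitem[{James \& Stein(1961)}]{james1961}
\textsc{James, W.} \& \textsc{Stein, C.} (1961).
\newblock Estimation with quadratic loss.
\newblock In \textit{Proceedings of the Fourth Berkeley Symposium on Mathematical
Statistics and Probability}, vol.~1, pp. 361--379.

\bibitem[{Kiefer(1957)}]{kiefer1957}
\textsc{Kiefer, J.} (1957).
\newblock Invariance, minimax sequential estimation, and continuous time processes.
\newblock \textit{Annals of Mathematical Statistics} \textbf{28}, 573--601.

\bibitem[{Komaki(2001)}]{komaki2001}
\textsc{Komaki, F.} (2001).
\newblock A shrinkage predictive distribution for multivariate {N}ormal observables.
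\newblock \textit{Biometrika} \textbf{88}, 859--864.

\bibitem[{Massar \& Popescu(1995)}]{massar1995}
\textsc{Massar, S.} \& \textsc{Popescu, S.} (1995).
\newblock Optimal extraction of information from finite quantum ensembles.
\newblock \textit{Physical Review Letters} \textbf{74}, 1259--1263.

\bibitem[{Owari et~al.(2008)}]{owari2008}
\textsc{Owari, M.}, \textsc{Plenio, M.~B.}, \textsc{Polzik, E.~S.},
\textsc{Serafini, A.} \& \textsc{Wolf, M.~M.} (2008).
\newblock Squeezing the limit: quantum benchmarks for the teleportation and storage
of squeezed states.
\newblock \textit{New Journal of Physics} \textbf{10}, 113014.

\bibitem[{Rubin(2026)}]{rubin2026}
\textsc{Rubin, R.} (2026).
\newblock Sample complexity of learning fermionic and bosonic {G}aussian states with
single-copy and entangled measurements.
\newblock arXiv:2611.13428.

\bibitem[{Yang et~al.(2014)}]{yang2014}
\textsc{Yang, Y.}, \textsc{Chiribella, G.} \& \textsc{Adesso, G.} (2014).
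\newblock Certifying quantumness: benchmarks for the optimal processing of
generalized coherent and squeezed states.
\newblock \textit{Physical Review A} \textbf{90}, 042319.

\end{thebibliography}

\end{document}
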